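\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ME}{{\rm ME}}
\newcommand{\E}{{\bf E}}

\begin{document}

\noindent
{\large\bf Random matrices interpolating between the $\beta=2/r$ and $\beta=2r$ ensembles}

\begin{quote}\small
For each integer $r\ge2$ we construct random matrices whose eigenvalue probability density functions (PDFs) interpolate between a classical ensemble with $\beta=2/r$ and one with $\beta=2r$. They result from $r-1$ successive rank 1 perturbations of a matrix with $r$-fold degenerate spectrum, and for $r=2$ they reduce to the matrices of Forrester and Rains. Every $r$th eigenvalue is left in place by the perturbations. This gives a matrix derivation of all seven of Forrester's decimation identities, which he had posed as an open problem. The main step is to show, using Jack polynomials, that $r-1$ iterations of the Anderson density with parameter $1/r$ again have a product form. We prove that no other value of the parameter gives a log-gas. Scaling limits give explicit couplings of the $\beta=2/r$ and $\beta=2r$ point processes in the bulk and at the soft edge.
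\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Fix an integer $r\ge2$. We are concerned with the parameter dependent PDFs
\begin{equation}\label{lag}
\frac1C\prod_{j=1}^{rn}e^{-x_j/r}\prod_{l=1}^n\prod_{j=1}^{r-1}e^{A(x_{rl-j}-x_{rl})/r}
\prod_{1\le j<k\le rn}(x_j-x_k)^{2/r},
\end{equation}
\begin{equation}\label{jac}
\frac1C\prod_{j=1}^{rn}x_j^{\alpha}\prod_{l=0}^{n-1}\prod_{j=2}^{r}\Big(\frac{x_{rl+j}}{x_{rl+1}}\Big)^{-A/r}
\prod_{1\le j<k\le rn}(x_j-x_k)^{2/r},
\end{equation}
and with their Gaussian and circular relatives. In both $x_1>\cdots>x_{rn}>0$. In (\ref{lag}) we require $A<1$, and in (\ref{jac}) we require $x_1<1$, $\alpha>-1$ and $A<r(\alpha+1)$. The letter $C$ stands for a constant whose value is not needed.

Let $\ME_{\beta,N}(w)$ denote the ensemble of $N$ points, on the line or the unit circle, with PDF proportional to $\prod_j w(x_j)\prod_{j<k}|x_j-x_k|^\beta$. At $A=0$ the above PDFs are Laguerre and Jacobi ensembles with $\beta=2/r$. As $A\to-\infty$ the points coalesce in groups of $r$, and the groups form the ensembles $\ME_{2r,n}(e^{-x})$ and $\ME_{2r,n}(x^{r\alpha+2r-2})$.

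The case $r=2$ was studied by Forrester and Rains \cite{FR05}. Their Theorems 1 and 3 realize (\ref{jac}), for a discrete set of parameters, and (\ref{lag}) as eigenvalue PDFs. The matrices are a corank 1 projection and a rank 1 perturbation of a doubly degenerate matrix with $\beta=4$ spectrum. One copy of each eigenvalue survives the perturbation, and this explains why every second eigenvalue of an orthogonal ensemble forms a symplectic ensemble. Their Theorems 2 and 4 do the same starting from $\beta=2$. In each case the eigenvalue PDF comes from the conditional density of Dixon \cite{Di05} and Anderson \cite{An91}. Circular versions were given in \cite{FR06}.

Forrester \cite[Theorem 2]{Fo09} subsequently found that decimation works for all $r$. With ${\rm D}_r$ the operation of observing only $x_r,x_{2r},\dots$, he proved
\begin{equation}\label{dec}
{\rm D}_r\big(\ME_{2/r,\,rn+r-1}(e^{-x^2})\big)=\ME_{2r,n}(e^{-rx^2})
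\end{equation}
and six further identities for Jacobi, Laguerre and circular weights. His proof evaluates a generalization of the Dixon--Anderson integral by analytic continuation and involves no matrices. He posed the problem of deriving the identities from concrete random matrices for general $r$ \cite[Section 1.2]{Fo09}. Vir\'ag \cite[Question 6]{Vi14} asked in addition for an explicit coupling of the bulk or edge limits. We know of no earlier solution to either problem for $r>2$.

In this paper the constructions of \cite{FR05} are extended to every $r$ and to all real values of the parameters. For example, we will show that (\ref{lag}) is the eigenvalue PDF of
\begin{equation}\label{model}
T\otimes{\bf 1}_r+\frac{r}{1-A}\sum_{k=1}^{r-1}v_kv_k^\dagger .
\end{equation}
Here $T$ has eigenvalue PDF $\ME_{2r,n}(e^{-x})$, and $v_k$ has independent chi distributed components along the eigenspaces of the preceding partial sum. The eigenvalues $x_r,x_{2r},\dots$ of (\ref{model}) are simply those of $T$.

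The construction is specified in Section 2, where its eigenvalue PDF is reduced to an integral over interlacing arrays. That integral is evaluated in Section 3, by computing the PDF for a corank $r-1$ projection at $\beta=2/r$. In Section 4 we deduce that Forrester's generalized Dixon--Anderson density is an eigenvalue PDF, and show that the relation between $\beta$ and the rank is forced. Section 5 contains the main result, Theorem \ref{main}, with the interpolating ensembles and the decimation identities as corollaries. No result of \cite{Fo09} is used in the proofs. The bulk and soft edge limits are taken in Section 6.

Two limitations should be stated. For $r>2$ our matrices are defined recursively, like those of \cite{DEKV}, with one diagonalization for each of the $r-1$ steps. We do not know a version with independent entries. Also, Section 6 couples the spectra of the limiting operators, and not the Brownian motions in their coefficients.

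\section{Iterated rank 1 perturbations}

For finite sequences of points we write
\[
\Delta(y)=\prod_{i<j}|y_i-y_j|,\qquad \Delta(y,z)=\prod_{i,j}|y_i-z_j|.
\]
PDFs on the unit circle are taken with respect to the angles. The gamma distribution with density $x^{s-1}e^{-x}/\Gamma(s)$ is denoted $\Gamma[s]$.

\subsection{A single step}

Let $H$ be a Hermitian or unitary matrix with distinct eigenvalues $y_1,\dots,y_L$, of any multiplicities. Assign to $y_j$ a \emph{weight} $s_j>0$, and put $S=\sum_js_j$. Choose a unit eigenvector $u_j$ for each $y_j$, take independent variables $g_j\sim\Gamma[s_j]$, and set $v=\sum_j\sqrt{g_j}\,u_j$. With $b>0$ fixed, we consider four ways of forming a new matrix. They are named after the Jacobi, Laguerre, Gaussian and circular ensembles, and $H$ is unitary only in the last.
\begin{itemize}
\item[(J)] Compress $H$ to the orthogonal complement of $v$.
\item[(L)] Form $H+b\,vv^\dagger$.
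\item[(G)] Form $\begin{pmatrix}H&\sqrt b\,v\\ \sqrt b\,v^\dagger&\sqrt b\,g_0\end{pmatrix}$, with $g_0$ an independent standard Gaussian.
\item[(C)] Form $H({\bf 1}-(1-\tau)vv^\dagger/v^\dagger v)$, where $\tau$ is an independent point of the unit circle with PDF proportional to $|1-\tau|^{S-1}$.
\end{itemize}
In each case the multiplicity of every $y_j$ drops by one, and new simple eigenvalues $\mu_i$ appear. In the first three cases these are the solutions of
\begin{equation}\label{sec}
\sum_j\frac{g_j}{z-y_j}=0,\qquad \sum_j\frac{g_j}{z-y_j}=\frac1b,\qquad \sum_j\frac{g_j}{z-y_j}=\frac{z-\sqrt b\,g_0}{b}
\end{equation}
respectively. There is one $\mu_i$ between each pair of neighbouring $y_j$. There is one more above all the $y_j$ in case (L), and one more at each end in case (G).

\begin{lemma}\label{step}
On this interlacing region the new eigenvalues have PDF
\begin{equation}\label{DA}
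\frac{K}{\prod_j\Gamma(s_j)}\,
\frac{\Delta(\mu)\prod_j\Delta(\mu,y_j)^{s_j-1}}{\prod_{i<j}|y_i-y_j|^{s_i+s_j-1}}\,
e^{-\sum_iV(\mu_i)+\sum_jV(y_j)},
\end{equation}
where
\[
\begin{array}{c|cccc}
&{\rm (J)}&{\rm (L)}&{\rm (G)}&{\rm (C)}\\ \hline
V(x)&0&x/b&x^2/2b&0\\
K&\Gamma(S)&b^{-S}&(2\pi b)^{-1/2}b^{-S}&\Gamma(\frac{S+1}2)^2/2\pi
\end{array}
\]
\end{lemma}

Case (J) is Anderson's result \cite{An91}. For (L) and (G) see \cite[Corollaries 3 and 4]{FR05}. Case (C) is from \cite{FR06}. Since we need it for unequal weights, a proof is included in the Appendix.

\subsection{Several steps}\label{several}

Fix $\theta>0$ and an integer $m\ge1$. Let $M_0$ have distinct eigenvalues $a_1,\dots,a_n$, each of multiplicity at least $m$, and fix parameters $t_p>(m-1)\theta$. Choose one of the four operations and apply it $m$ times, with fresh random variables each time, to obtain $M_1,\dots,M_m$. At step $k$ the weights are
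\begin{equation}\label{weights}
t_p-(k-1)\theta\quad\text{for }a_p,\qquad\quad \theta\quad\text{for each eigenvalue created at step }k-1 .
\end{equation}
In case (C) one modification is made. One eigenvalue, say $a_n$, is \emph{marked}, and receives its weights in the reverse order. Its weight at step $k$ is thus $t_n-(m-k)\theta$.

Let $\mu^k$ be the list of eigenvalues created at step $k$. They are simple, and so are removed at step $k+1$. The spectrum of $M_m$ therefore consists of $\lambda:=\mu^m$ together with the $a_p$, whose multiplicities have dropped by $m$. The new eigenvalues occupy $d$ of the intervals cut out by the $a_p$, where $d=n-1,\ n,\ n+1,\ n$ in the four cases. By induction $\mu^k$ has exactly $k$ points in each of these intervals. We call them a \emph{block} of $\mu^k$.

For $\lambda$ consisting of $d$ blocks of $m$ consecutive points, define
\begin{equation}\label{I}
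I(\lambda)=\int\prod_{k=1}^{m-1}\Delta(\mu^k)^{2-2\theta}\,\Delta(\mu^k,\mu^{k+1})^{\theta-1}\,d\mu^k,\qquad \mu^m=\lambda .
\end{equation}
The domain is specified by requiring each block of $\mu^k$ to interlace the corresponding block of $\mu^{k+1}$. Note that $I$ does not involve the $a_p$ or the $t_p$.

\begin{lemma}\label{reduce}
In cases {\rm (J), (L), (G)} the PDF of $\lambda$ is
\begin{equation}\label{red}
C_0\,\Delta(\lambda)I(\lambda)\,
\frac{\prod_p\Delta(\lambda,a_p)^{t_p-(m-1)\theta-1}}{\prod_{p<q}|a_p-a_q|^{m(t_p+t_q-(m-1)\theta-1)}}\,
e^{-\sum_jV(\lambda_j)+m\sum_pV(a_p)} .
\end{equation}
Here, with $K_k$ the value of $K$ at step $k$,
\[
C_0=\prod_{k=1}^m\frac{K_k}{\Gamma(\theta)^{(k-1)d}\prod_p\Gamma(t_p-(k-1)\theta)} .
\]
In case {\rm (C)} the same holds with two changes. The exponent of $\Delta(\lambda,a_n)$ is $t_n-1$, and $I$ is replaced by the integral $I^\circ$ which has the extra factor $\prod_{k<m}\Delta(\mu^k,a_n)^{-2\theta}$ in its integrand.
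\end{lemma}

\begin{proof}
Multiply the $m$ densities (\ref{DA}). For $k<m$, the factor $\Delta(\mu^k)$ has exponent $1$ at step $k$ and $1-2\theta$ at step $k+1$. If $a_p$ has weights $s$ and $s'$ at these two steps, the total exponent of $\Delta(\mu^k,a_p)$ is
\[
(s-1)-(s'+\theta-1)=s-s'-\theta .
\]
This is zero, except at the marked point, where it is $-2\theta$. The exponentials telescope. Integrating over $\mu^1,\dots,\mu^{m-1}$ gives the result.
\end{proof}

We will need the behaviour of $I$ when its blocks are short.

\begin{lemma}\label{collapse}
The function $I$ is positive and continuous. If the blocks $B_1,\dots,B_d$ of $\lambda$ shrink to distinct points $y_1,\dots,y_d$, then
\[
\frac{I(\lambda)}{\prod_p\Delta(B_p)^{2\theta-1}}\to c^d\,\Delta(y)^{-(1-\theta)m(m-1)},\qquad
c:=\prod_{k=1}^m\frac{\Gamma(\theta)^k}{\Gamma(k\theta)} .
\]
\end{lemma}

\begin{proof}
For $d=1$ we can integrate over $\mu^1,\mu^2,\dots$ in turn, using the normalization of (\ref{DA}) in case (J) with all weights $\theta$. This gives $I(\lambda)=c\,\Delta(\lambda)^{2\theta-1}$.

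For general $d$, the ratio in the lemma is therefore $c^d$ times an average of those factors in (\ref{I}) which couple different blocks. The average is over independent chains of steps (J) started from $B_1,\dots,B_d$. For fixed gamma variables these chains depend continuously on the blocks, and this gives continuity. As the blocks shrink, the coupling factors converge uniformly to a power of $\Delta(y)$. Its exponent is
\[
\sum_{k=1}^{m-1}\big((2-2\theta)k^2+2(\theta-1)k(k+1)\big)=-(1-\theta)m(m-1).\qedhere
\]
\end{proof}

\section{Corank $r-1$ projections from Jack polynomial theory}

From now on, except in Theorem \ref{sharp}, we take
\begin{equation}\label{crit}
m=r-1,\qquad \theta=1/r .
\end{equation}

Let $X$ be an $N\times N$ Hermitian matrix, $N\ge r$, with eigenvalues $x_1\ge\cdots\ge x_N$, none of multiplicity greater than $m$. Apply (J) $m$ times, always giving an eigenvalue the weight $\theta$ times its current multiplicity. Equivalently, at each step the squared coordinates of $v$ in an eigenbasis are independent $\Gamma[\theta]$ variables. This is the $\beta$-corners process (see e.g.\ \cite{BG15}) with $\beta=2/r$.

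\begin{thm}\label{corner}
The $\nu=N-m$ eigenvalues $\lambda_1>\cdots>\lambda_\nu$ of the resulting matrix have PDF
\begin{equation}\label{sine}
\frac{\nu!\,\Gamma(1+\theta)^\nu}{\pi^\nu\,\Gamma(1+\nu\theta)}\,
\Delta(\lambda)^{2\theta}\,\Delta(\lambda,x)^{-\theta}\prod_{j=1}^\nu\sin(\pi\theta h_j),\qquad
h_j:=\#\{i:x_i<\lambda_j\}-(\nu-j),
\end{equation}
on the region $x_j>\lambda_j>x_{j+m}$ $(j=1,\dots,\nu)$.
\end{thm}

Products of this kind, weighted by sines, occur in the $\mathfrak{sl}_3$ Selberg integral of Tarasov and Varchenko \cite{TV03}. The theorem was suggested by the factorization of skew Macdonald polynomials at the alphabet $(1-q/t)/(1-t)$, due to Rains and Warnaar (see \cite[Section 2]{Wa10}). For $q=t^r$ that alphabet is $1,t,\dots,t^{r-2}$. Our proof instead deforms a torus integral of the type used in \cite{AMOS}.

Let $P_\kappa$ be the monic Jack polynomial with parameter $1/\theta$, and put
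\[
[u]_\kappa=\prod_{(i,j)\in\kappa}\big(u+j-1-(i-1)\theta\big).
\]
We use the following known results.

First, if $\mu$ has the PDF (\ref{DA}) in case (J), with $L$ points $y_j$ all of weight $\theta$, then for $\ell(\kappa)\le L-1$ we have \cite[Section 6]{OO97}
\begin{equation}\label{OO}
\E\,P_\kappa(\mu)=\frac{[(L-1)\theta]_\kappa}{[L\theta]_\kappa}\,P_\kappa(y).
\end{equation}
Second, let $\langle\,\cdot\,\rangle$ be the average over $w_1,\dots,w_\nu$ on the unit circle with PDF $\Delta(w)^{2\theta}/Z_\nu$, where $Z_\nu=(2\pi)^\nu\Gamma(1+\nu\theta)/\Gamma(1+\theta)^\nu$. There are constants $b_\kappa$ such that, for $\ell(\kappa),\ell(\eta)\le\nu$ in the second formula \cite[Chapter VI.10]{Ma95},
\begin{equation}\label{Mac}
\prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\eta b_\eta P_\eta(x)P_\eta(y),\qquad
b_\eta\big\langle P_\kappa(w)P_\eta(\bar w)\big\rangle=\delta_{\kappa\eta}\frac{[\nu\theta]_\kappa}{[(\nu-1)\theta+1]_\kappa}.
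\end{equation}

\begin{proof}[Proof of Theorem \ref{corner}]
For fixed $v$, the eigenvalues of the compression of ${\rm diag}(y)$ are continuous in $y$. So (\ref{OO}) extends to repeated eigenvalues, and may be iterated $m$ times. Fix $\rho>\max|x_i|$. By (\ref{crit}) we have $(\nu-1)\theta+1=N\theta$, and comparison with (\ref{Mac}) gives, for $\ell(\kappa)\le\nu$,
\begin{equation}\label{torus}
\E\,P_\kappa(\lambda)=\frac{[\nu\theta]_\kappa}{[N\theta]_\kappa}P_\kappa(x)
=\Big\langle P_\kappa(\rho w)\prod_{i,j}\Big(1-\frac{x_i}{\rho w_j}\Big)^{-\theta}\Big\rangle .
\end{equation}

We now flatten the circle onto the real axis. For $0<\epsilon\le1$ let $\gamma(\phi)=\rho(\cos\phi+i\epsilon\sin\phi)$ and $z_j=\gamma(\phi_j)$, and set
\[
J(\epsilon)=\int_{0<\phi_1<\cdots<\phi_\nu<2\pi}\Phi(z)\prod_j\gamma'(\phi_j)\,d\phi_j,\qquad
\Phi(z)=P_\kappa(z)\prod_{j<k}(z_k-z_j)^{2\theta}\prod_{i,j}(z_j-x_i)^{-\theta}.
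\]
The branches are fixed by $\arg(z_j-x_i)\in(0,2\pi)$ and $\arg(z_k-z_j)\in(\pi/2,5\pi/2)$. The latter choice is continuous because
\begin{equation}\label{chord}
z_k-z_j=2\sin\tfrac12(\phi_k-\phi_j)\;\gamma'\big(\tfrac12(\phi_j+\phi_k)\big).
\end{equation}
Since $\Phi$ is locally holomorphic, the $\epsilon$-derivative of the integrand equals
\[
\sum_j\frac{\partial}{\partial\phi_j}\Big(\Phi(z)\;i\rho\sin\phi_j\prod_{k\ne j}\gamma'(\phi_k)\Big).
\]
Each term is integrable, as $2\theta>0$. Each also integrates to zero, because $\Phi$ vanishes at $\phi_j=\phi_{j\pm1}$ and $\sin\phi_j$ vanishes at $0$ and $2\pi$. Hence $J(\epsilon)$ is constant.

At $\epsilon=1$ write $z_j=\rho w_j$. Then $\arg(z_k-z_j)=(\pi+\phi_j+\phi_k)/2$. Pulling $z_j^{-\theta}$ out of each $(z_j-x_i)^{-\theta}$, we find that both $w_j$ and $\rho^\nu$ occur to the total power $\theta(\nu-1)-\theta N+1=0$. So by (\ref{torus})
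\begin{equation}\label{J1}
J(1)=i^\nu e^{i\pi\theta\nu(\nu-1)/2}\,\frac{Z_\nu}{\nu!}\,\E\,P_\kappa(\lambda).
\end{equation}

Now let $\epsilon\to0$. Dominated convergence applies, since $|z_j-x_i|\ge|\rho\cos\phi_j-x_i|$ and each distinct $x_i$ carries a total exponent at least $-m\theta>-1$. In the limit we have points $\lambda_1>\cdots>\lambda_\nu$ in $(-\rho,\rho)$, each lying on the upper or the lower side of the slit. The phases are as follows.
\begin{itemize}
\item By (\ref{chord}), the argument of the difference of two points is $\pi$ if the larger of them is on the upper side, and $2\pi$ if it is on the lower side.
\item The argument of $\lambda_j-x_i$ is $\pi$ if $x_i>\lambda_j$. Otherwise it is $0$ on the upper side and $2\pi$ on the lower side.
\item The upper side is traversed from right to left.
\end{itemize}
Put $l_j=\nu-j$ and $c_j=\#\{i:x_i<\lambda_j\}$. Summing over the two sides, $\lambda_j$ contributes the factor
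\[
-e^{i\pi\theta(2l_j-N+c_j)}+e^{i\pi\theta(4l_j-N-c_j)}=-2i\,e^{i\pi\theta(3l_j-N)}\sin(\pi\theta h_j).
\]
Therefore
\[
J(0^+)=(-2i)^\nu e^{i\pi\theta(3\nu(\nu-1)/2-N\nu)}
\int P_\kappa(\lambda)\,\Delta(\lambda)^{2\theta}\Delta(\lambda,x)^{-\theta}\prod_j\sin(\pi\theta h_j)\,d\lambda ,
\]
with the integral over $\rho>\lambda_1>\cdots>\lambda_\nu>-\rho$. The phase in front agrees with that in (\ref{J1}), because $\theta(N-\nu+1)=1$.

Thus (\ref{sine}), regarded as a finite signed measure on this ordered region, gives each $P_\kappa$ the same integral as does the law of $\lambda$. The $P_\kappa$ span the symmetric polynomials, which are dense in the continuous functions on the closure of the region. So the two measures are equal. The support is as stated, by interlacing.
\end{proof}

Applied to a degenerate spectrum, the theorem evaluates (\ref{I}).

\begin{prop}\label{eval}
Under (\ref{crit}), for any number $d$ of blocks,
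\[
I(\lambda)=c^d\,\Delta(\lambda)^{2\theta-1},\qquad
I^\circ(\lambda)=c^d\,\Delta(\lambda)^{2\theta-1}\Delta(\lambda,a_n)^{2\theta-1}.
\]
\end{prop}

\begin{proof}
Choose $a_1>\cdots>a_{d+1}$ so that one block lies in each gap, and let $X$ have each $a_p$ as an eigenvalue of multiplicity $m$. The process of Theorem \ref{corner} is then that of Section \ref{several}, case (J), with $t_p=m\theta$. In each block $h_j$ runs through $1,\dots,m$, so the product of sines is constant. The exponent of $\Delta(\lambda,a_p)$ is $\theta-1$ in (\ref{red}) and $-m\theta$ in (\ref{sine}), and these are equal.

Hence $I(\lambda)/\Delta(\lambda)^{2\theta-1}$ is constant as the blocks vary within the gaps. By Lemma \ref{collapse} the constant is $c^d$, since
\begin{equation}\label{expo}
(2\theta-1)m=-(1-\theta)(m-1).
\end{equation}

For $I^\circ$, rotate so that $a_n=1$. To a point $z=e^{i\phi}$ associate $\xi=\frac12\cot(\phi/2)$ and $\omega=|1-z|$. Then
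\[
|z-z'|=|\xi-\xi'|\,\omega\omega',\qquad d\phi=\omega^2|d\xi| .
\]
A point of $\mu^k$ with $k<m$ acquires $\omega$ to the power
\[
(2-2\theta)(kd-1)+(\theta-1)\big((k-1)d+(k+1)d\big)-2\theta+2=0 .
\]
A point of $\lambda$ acquires $\omega$ to the power $(\theta-1)(m-1)d$, which is $(2\theta-1)md$ by (\ref{expo}). What remains is $I$ in the variables $\xi$. Converting $\Delta(\xi)^{2\theta-1}$ back to the circle removes a power $(2\theta-1)(md-1)$ of each $\omega$, and leaves the power $2\theta-1$.
\end{proof}

For $r=3$, the formula for $I$ is a known Coulomb gas identity for percolation (SLE with $\kappa=6$); compare \cite{Du06}.

\section{Random matrix interpretation of the generalized Anderson density}

\begin{thm}\label{gen}
Let $m=r-1$, $\theta=1/r$ and $t_p>1-2/r$. In each of the cases {\rm (J), (L), (G), (C)}, the new eigenvalues $\lambda$ of $M_m$ lie $m$ to an interval and have PDF
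\begin{equation}\label{genDA}
C_1\,\Delta(\lambda)^{2/r}\,
\frac{\prod_p\Delta(\lambda,a_p)^{t_p-2m/r}}{\prod_{p<q}|a_p-a_q|^{m(t_p+t_q-2m/r)}}\,
e^{-\sum_jV(\lambda_j)+m\sum_pV(a_p)},
\end{equation}
where
\[
C_1=\prod_{k=1}^m\frac{K_k\,\Gamma(1/r)^d}{\Gamma(k/r)^d\prod_p\Gamma(t_p-(k-1)/r)} .
\]
\end{thm}

\begin{proof}
Substitute Proposition \ref{eval} in Lemma \ref{reduce} and use $(m-1)\theta+1=2m\theta$. At the marked point in case (C), the exponent is $(t_n-1)+(2\theta-1)=t_n-2m\theta$, as at the other points.
\end{proof}

Put $s_p=t_p+1-2m/r$, which ranges over all positive reals. Then cases (J) and (C) of (\ref{genDA}) are the two conditional densities of \cite[Theorem 1]{Fo09}. Each is therefore an eigenvalue PDF throughout its range of parameters, and the evaluation of Forrester's integrals is the statement that (\ref{genDA}) has total mass one.

For a single step (Lemma \ref{step}), or a single interval (Lemma \ref{collapse}), the construction gives a log-gas whatever the value of $\theta$. Apart from these cases, the relation (\ref{crit}) is necessary.

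\begin{thm}\label{sharp}
Consider case {\rm (J), (L)} or {\rm (G)} of Section \ref{several} with arbitrary $\theta>0$, and with $m\ge2$ and $d\ge2$. The PDF of $\lambda$ has the form $\Delta(\lambda)^\beta\prod_jf(\lambda_j)$, with $f$ positive and continuous on the $d$ open intervals, if and only if $\theta=1/(m+1)$. In that case $\beta=2\theta$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{gen}. Conversely, if the PDF has this form then Lemma \ref{reduce} gives
\[
\Delta(\lambda)^{1-\beta}I(\lambda)=\prod_j\tilde f(\lambda_j)
\]
for some positive continuous $\tilde f$. Shrink each block $B_p$ to an interior point $y_p$ of its interval. The right side tends to $\prod_p\tilde f(y_p)^m$. By Lemma \ref{collapse} the left side is asymptotic to
\[
c^d\,\Delta(y)^{m^2(1-\beta)-(1-\theta)m(m-1)}\prod_p\Delta(B_p)^{2\theta-\beta}.
\]
As $m\ge2$, a finite nonzero limit forces $\beta=2\theta$. The exponent of $\Delta(y)$ is then $m(1-(m+1)\theta)$. As $d\ge2$, a power of $\Delta(y)$ is a product of functions of the individual $y_p$ only if its exponent is zero.
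\end{proof}

\section{Construction of the interpolating ensembles}

We now let the initial spectrum be random. Take any $\beta>0$ and put
\begin{equation}\label{t}
t=1+\frac{\beta-2}{2m}.
\end{equation}
Then $t>1-1/m\ge1-2/r$, so $t$ is an admissible parameter. Let $T$ be an $n\times n$ matrix whose eigenvalues $a=(a_1,\dots,a_n)$ form $\ME_{\beta,n}(w)$. For the classical weights, explicit sparse matrices $T$ are given in \cite{DE02,KN04,BNR09}.

Let $M_0$ be the direct sum of $T\otimes{\bf 1}_r$ and $m$ copies of each of the \emph{fixed eigenvalues} listed in the table below. Each $a_p$ is given the parameter $t$. The first fixed eigenvalue is given the parameter $\alpha+2m/r$ and the second $\alpha'+2m/r$, where $\alpha,\alpha'>-1$. In case (C) we mark the fixed eigenvalue if there is one, and otherwise any one of the $a_p$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{row}&\text{step}&\text{fixed}&\text{support of }w&f(x)&\omega(x)&N\\ \hline
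1&{\rm (J)}&0&(0,1)&x^\alpha&x&rn\\
2&{\rm (J)}&0,\,1&(0,1)&x^\alpha(1-x)^{\alpha'}&x(1-x)&rn+m\\
3&{\rm (L)}&\text{none}&(0,\infty)&e^{-x/b}&1&rn\\
4&{\rm (L)}&0&(0,\infty)&x^\alpha e^{-x/b}&x&rn+m\\
5&{\rm (G)}&\text{none}&\mathbb R&e^{-x^2/2b}&1&rn+m\\
6&{\rm (C)}&1&|x|=1&|1-x|^\alpha&|1-x|&rn+m\\
7&{\rm (C)}&\text{none}&|x|=1&1&1&rn
\end{array}
\]

\begin{thm}\label{main}
For every $r\ge2$ and $\beta>0$, and in each row of the table, $M_{r-1}$ is an $N\times N$ matrix with simple spectrum $x$. Every $r$th point of $x$ is an eigenvalue $a_p$ of $T$. With $\lambda$ denoting the remaining points, the joint PDF of $(a,\lambda)$ is
\begin{equation}\label{joint}
\frac1C\,\Delta(x)^{2/r}\,\Delta(\lambda,a)^{t-2}\prod_jf(\lambda_j)\prod_{p=1}^n\frac{w(a_p)}{f(a_p)^{m}\,\omega(a_p)^{mt}} .
\end{equation}
\end{thm}

Here $a=(x_1,x_{r+1},\dots)$ in row 1, and $a=(x_r,x_{2r},\dots)$ in rows 2--6. The points are listed in decreasing order on the line, and by angle from $1$ on the circle. In row 7 the support of (\ref{joint}) consists of all configurations with $m$ points of $\lambda$ in each arc between neighbouring $a_p$.

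\begin{proof}
The $m$ steps remove the fixed eigenvalues and leave one copy of each $a_p$. They also place $m$ new eigenvalues in each of the $d$ intervals. This gives the value of $N$ and the positions of the $a_p$.

Multiply (\ref{genDA}) by the PDF of $a$. By (\ref{t}), the exponent of $\Delta(a)$ becomes
\[
\beta-2m(t-m/r)=2-2m+2m^2/r=2/r .
\]
The exponent of $\Delta(\lambda,a)$ is $t-2m/r=2/r+(t-2)$. Together with $\Delta(\lambda)^{2/r}$ these give the first two factors of (\ref{joint}). A fixed eigenvalue $y$ with parameter $\alpha+2m/r$ contributes $|\lambda_j-y|^\alpha$ and $|a_p-y|^{-m(\alpha+t)}$. Combined with the exponential in (\ref{genDA}), these give the remaining factors.
\end{proof}

The choice $\beta=2r$ makes $t=2$. The factor $\Delta(\lambda,a)^{t-2}$ then disappears, and all pairs of eigenvalues interact in the same way.

\begin{cor}\label{interp}
Let $\beta=2r$. The matrix $M_{r-1}$ has eigenvalue PDF (\ref{lag}) in row 3, with $w=e^{-x}$ and $b=r/(1-A)$. It has eigenvalue PDF (\ref{jac}) in row 1, with $w=x^{r\alpha+2m}$ and with $\alpha-A/r$ in place of $\alpha$ in the table.
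\end{cor}

\begin{proof}
In the first case (\ref{joint}) gives $\lambda_j$ the factor $e^{-(1-A)\lambda_j/r}$ and $a_p$ the factor $e^{-(1+mA)a_p/r}$. In the second case the factors are $\lambda_j^{\alpha-A/r}$ and $a_p^{\alpha+mA/r}$. These agree with (\ref{lag}) and (\ref{jac}).
\end{proof}

\begin{cor}\label{decim}
Let $\beta=2r$ and $w=f^r\omega^{2m}$. In each row the spectrum of $M_{r-1}$ is $\ME_{2/r,N}(f)$, and every $r$th eigenvalue, being an eigenvalue of $T$, belongs to $\ME_{2r,n}(f^r\omega^{2r-2})$.
\end{cor}

\begin{proof}
With these choices (\ref{joint}) is proportional to $\Delta(x)^{2/r}\prod_jf(x_j)$. In row 7 a given $x$ splits into $(a,\lambda)$ in $r$ ways, all equally likely, so there the decimation starts from a uniformly chosen eigenvalue.
\end{proof}

The seven rows give the seven identities of \cite[Theorem 2]{Fo09}, row 1 after the reflection $x\mapsto1-x$. In particular row 5 gives (\ref{dec}).

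To compare with \cite{FR05}, take $r=2$. On a two-dimensional eigenspace a complex Gaussian vector has weight $2$ and a real one has weight $1$. Thus the cases $\beta=4$ and $\beta=2$ of rows 1 and 3 contain Theorems 1--4 of that paper. The same two cases are distinguished for general $r$. If $\beta=2$, each $a_p$ has weight $1/r$ times its current multiplicity, which is the rule of Section 3. If $\beta=2r$, the weights are those which this rule assigns to $T\otimes{\bf 1}_{2r}$.

\section{Bulk and soft edge limits}

Let $x_1,\dots,x_n$ form $\ME_{\beta,n}(e^{-\beta x^2/4})$, and rescale by $y=L_n(x-E_n)$. For $(E_n,L_n)=(0,2\sqrt n)$ the points converge in law to the process ${\rm Sine}_\beta$ \cite{VV09}. For $(E_n,L_n)=(2\sqrt n,n^{1/6})$ they converge to the process ${\rm Airy}_\beta$, jointly when labelled from the top \cite{RRV11}. Both limits are simple point processes, and they are the spectra of the operators in Vir\'ag's question.

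We also use the local law \cite[Theorem 1.1]{BMP22}. It gives constants $C,\eta_0>0$ such that
\begin{equation}\label{local}
\E\,\Big|\frac1n\sum_j\frac1{\zeta-x_j/\sqrt n}-\frac{\zeta-\sqrt{\zeta^2-4}}2\Big|^2\le\frac{C}{(n\,{\rm Im}\,\zeta)^2},
\qquad |{\rm Re}\,\zeta|\le2,\quad 0<{\rm Im}\,\zeta\le\eta_0 .
\end{equation}
Each step in the next theorem is of the kind used by Najnudel and Vir\'ag \cite{NV21} to define the bead process. The difference is that our weights are unequal, and the initial points remain as poles.

\begin{thm}\label{limit}
In the bulk case let $Y$ be ${\rm Sine}_{2r}$ and $\chi(R)=i$. In the edge case let $Y$ be ${\rm Airy}_{2r}$ and $\chi(R)=2\sqrt{iR}$. Put $Y_0=\emptyset$. For $k=1,\dots,r-1$ in turn, take new independent variables $g_y\sim\Gamma[2-(k-1)/r]$ for $y\in Y$ and $g_y\sim\Gamma[1/r]$ for $y\in Y_{k-1}$. Then
\[
F_k(z)=\lim_{R\to\infty}\Big(\sum_{y\in Y\cup Y_{k-1}}g_y\Big(\frac1{z-y}-\frac1{iR-y}\Big)-\chi(R)\Big)
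\]
exists in probability, and its set $Y_k$ of real zeros has $k$ points in each component of $\mathbb R\setminus Y$. In the bulk case $r\,(Y\cup Y_{r-1})$ is ${\rm Sine}_{2/r}$. In the edge case $r^{2/3}(Y\cup Y_{r-1})$ is ${\rm Airy}_{2/r}$.
\end{thm}

\begin{proof}
Use row 5 with $b=1$, $\beta=2r$ and $w=e^{-rx^2/2}$. Let $Y^n$ and $Y^n_k$ be the rescaled eigenvalues of $T$ and those created at step $k$. By Corollary \ref{decim}, $Y^n\cup Y^n_m$ is a rescaling of $\ME_{2/r,rn+m}(e^{-x^2/2})$. After multiplication by $r$ or $r^{2/3}$, it therefore converges to ${\rm Sine}_{2/r}$ or ${\rm Airy}_{2/r}$. It remains to identify the limit with $Y\cup Y_m$.

By Skorokhod's theorem we may assume that $Y^n\to Y$ almost surely. Label the points of these sets from the origin (bulk) or from the top (edge). Label all other points by their interval and their position in it. At each step use the same gamma variable for the same label, for all $n$. We show by induction on $k$ that each labelled point of $Y^n_k$ converges in probability to the corresponding point of $Y_k$.

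By (\ref{sec}), $Y^n_k$ is the zero set of
\[
F^n(z)=\sum_{y\in Y^n\cup Y^n_{k-1}}\frac{g_y}{z-y}-\frac{E_n}{L_n}-\frac z{L_n^2}+\frac{g_0}{L_n}.
\]
Let $s_y$ be the weight of $y$. A point of $Y^n$ and the $k-1$ points in the interval above it have total weight $2$. So the distribution functions of $\sum s_y\delta_y$ and $2\sum_{y\in Y^n}\delta_y$ differ by a bounded amount. Integration by parts then shows that the integrals of $1/(iR-y)$ against these two measures differ by at most $C/R$.

Apply (\ref{local}) at $\zeta=(E_n+iR/L_n)/\sqrt n$. For fixed $R\ge1$ it follows that
\[
\limsup_n\E\,\Big|\sum_y\frac{s_y}{iR-y}-\frac{E_n}{L_n}+\chi(R)\Big|^2\le\frac C{R^2}.
\]
Taking imaginary parts bounds $\E\sum_y s_y/(R^2+y^2)$. Since $g_y$ has mean and variance $s_y$, we obtain
\begin{equation}\label{bounds}
\limsup_n\E\sum_y\frac{g_y}{R^2+y^2}\le CR^{-1/2},\qquad
\limsup_n\E\,|F^n(iR)+\chi(R)|^2\le CR^{-1/2}.
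\end{equation}

Let $H_R(z)$ be the sum in the definition of $F_k$. For bounded $z$, fixed $R$ and large $R'$, its terms with $|y|>R'$ are bounded by a constant times $g_y/(R'^2+y^2)$. The same holds for finite $n$. We now use the induction hypothesis for $|y|\le R'$, and the first bound in (\ref{bounds}) with $R'$ in place of $R$ for $|y|>R'$. With Fatou's lemma these show that $H_R$ converges absolutely, and that
\[
F^n(z)-F^n(iR)\to H_R(z)
\]
in probability, locally uniformly away from the poles. By the second bound, the difference between $H_R-\chi(R)$ and $H_{R'}-\chi(R')$, which does not depend on $z$, has $L^2$ norm at most $C(R^{-1/4}+R'^{-1/4})$. Hence $F_k$ exists, and $F^n\to F_k$ in probability, locally uniformly away from the poles.

In particular $F_k$ is real on the real axis. As $F_k'(z)=-\sum g_y/(z-y)^2$, it decreases strictly from $+\infty$ to $-\infty$ between neighbouring poles. It therefore has one zero there, which is the limit of the corresponding zero of $F^n$.

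In the edge case we must also consider the half-line above the largest pole. If $F_k$ stayed positive there with positive probability, the largest point of $Y^n_k$ would not be tight. But that point is at most the largest point of $Y^n_m$, which converges in law. So $F_k$ has a zero there too, and it is again the limit of the zero of $F^n$. This completes the induction.
\end{proof}

\section*{Appendix}
\subsection*{The circular case of Lemma \ref{step}}

Write $y_j=e^{i\phi_j}$, $\mu_l=e^{i\psi_l}$ and $\tau=e^{i\sigma}$ with $0<\sigma<2\pi$. Let $w_j=g_j/\sum_l g_l$, so that $w$ has a Dirichlet distribution. The formula for the determinant of a rank 1 perturbation gives
\[
\prod_{j}\frac{z-\mu_j}{z-y_j}=1+(1-\tau)\sum_j\frac{w_jy_j}{z-y_j}.
\]
On the unit circle this becomes
\[
\prod_j\frac{\sin\frac12(\psi-\psi_j)}{\sin\frac12(\psi-\phi_j)}
=\cos\frac\sigma2-\sin\frac\sigma2\sum_jw_j\cot\tfrac12(\psi-\phi_j),\qquad \sigma=\sum_j(\psi_j-\phi_j).
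\]
For positive $w_j$ the right side has one zero in each arc. Conversely, for interlacing $\psi_j$ the partial fraction expansion of the left side has this form with all $w_j>0$. So $(w,\sigma)\mapsto\mu$ is a bijection onto the interlacing region.

Taking residues gives
\[
q_j:=|1-\tau|\,w_j=\Delta(\mu,y_j)\Big/\prod_{l\ne j}|y_j-y_l| .
\]
Thus $\partial\log q_j/\partial\psi_l=\frac12\cot\frac12(\psi_l-\phi_j)$. By the trigonometric form of Cauchy's determinant, this matrix has determinant of modulus $|\cos\frac\sigma2|\,\Delta(\mu)\Delta(y)/\Delta(\mu,y)$. Also $\prod_jq_j=\Delta(\mu,y)/\Delta(y)^2$, and $dq=|1-\tau|^{L-1}|\cos\frac\sigma2|\,dw\,d\sigma$. Hence
\[
|1-\tau|^{L-1}\,dw\,d\sigma=\frac{\Delta(\mu)}{\Delta(y)}\,d\psi .
\]
Finally $\int_0^{2\pi}|1-\tau|^{S-1}d\sigma=\Gamma(S)/K$, so the PDF of $(w,\sigma)$ is $K|1-\tau|^{L-1}\prod_jq_j^{s_j-1}/\Gamma(s_j)$. Substituting for the $q_j$ gives (\ref{DA}). \hfill$\square$

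\begin{thebibliography}{99}\small

\bibitem{An91} G.W. Anderson. A short proof of Selberg's generalized beta formula. {\em Forum Math.}, 3:415--417, 1991.

\bibitem{AMOS} H. Awata, Y. Matsuo, S. Odake and J. Shiraishi. Excited states of the Calogero--Sutherland model and singular vectors of the $W_N$ algebra. {\em Nucl. Phys. B}, 449:347--374, 1995.

\bibitem{BG15} A. Borodin and V. Gorin. General $\beta$-Jacobi corners process and the Gaussian free field. {\em Comm. Pure Appl. Math.}, 68:1774--1844, 2015.

\bibitem{BMP22} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. {\em Commun. Math. Phys.}, 390:1017--1079, 2022.

\bibitem{BNR09} P. Bourgade, A. Nikeghbali and A. Rouault. Circular Jacobi ensembles and deformed Verblunsky coefficients. {\em Int. Math. Res. Not.}, 2009:4357--4394.

\bibitem{Di05} A.L. Dixon. Generalization of Legendre's formula $KE'-(K-E)K'=\frac12\pi$. {\em Proc. London Math. Soc.}, 3:206--224, 1905.

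\bibitem{DEKV} A. Dubbs, A. Edelman, P. Koev and P. Venkataramana. The beta-Wishart ensemble. {\em J. Math. Phys.}, 54:083507, 2013.

\bibitem{Du06} J. Dub\'edat. Euler integrals for commuting SLEs. {\em J. Stat. Phys.}, 123:1183--1218, 2006.

\bibitem{DE02} I. Dumitriu and A. Edelman. Matrix models for beta ensembles. {\em J. Math. Phys.}, 43:5830--5847, 2002.

\bibitem{Fo09} P.J. Forrester. A random matrix decimation procedure relating $\beta=2/(r+1)$ to $\beta=2(r+1)$. {\em Commun. Math. Phys.}, 285:653--672, 2009. arXiv:0711.1914.

\bibitem{FR05} P.J. Forrester and E.M. Rains. Interpretations of some parameter dependent generalizations of classical matrix ensembles. {\em Probab. Theory Related Fields}, 131:1--61, 2005. Numbering as in arXiv:math-ph/0211042.

\bibitem{FR06} P.J. Forrester and E.M. Rains. Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices. {\em Int. Math. Res. Not.}, 2006, Art. ID 48306.

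\bibitem{KN04} R. Killip and I. Nenciu. Matrix models for circular ensembles. {\em Int. Math. Res. Not.}, 2004:2665--2701.

\bibitem{Ma95} I.G. Macdonald. {\em Symmetric Functions and Hall Polynomials}. 2nd edition, Oxford University Press, 1995.

\bibitem{NV21} J. Najnudel and B. Vir\'ag. The bead process for beta ensembles. arXiv:1904.00848.

\bibitem{OO97} A. Okounkov and G. Olshanski. Shifted Jack polynomials, binomial formula, and applications. {\em Math. Res. Lett.}, 4:69--78, 1997.

\bibitem{RRV11} J. Ram\'{\i}rez, B. Rider and B. Vir\'ag. Beta ensembles, stochastic Airy spectrum, and a diffusion. {\em J. Amer. Math. Soc.}, 24:919--944, 2011.

\bibitem{TV03} V. Tarasov and A. Varchenko. Selberg-type integrals associated with $\mathfrak{sl}_3$. {\em Lett. Math. Phys.}, 65:173--185, 2003.

\bibitem{VV09} B. Valk\'o and B. Vir\'ag. Continuum limits of random matrices and the Brownian carousel. {\em Invent. Math.}, 177:463--508, 2009.

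\bibitem{Vi14} B. Vir\'ag. Operator limits of random matrices. {\em Proceedings of the ICM, Seoul 2014}. arXiv:1804.06953.

\bibitem{Wa10} S.O. Warnaar. The $\mathfrak{sl}_3$ Selberg integral. {\em Adv. Math.}, 224:499--524, 2010. arXiv:0901.4176.

\end{thebibliography}

\end{document}
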